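\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{df}{Definition}
\newtheorem{Th}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{rem}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\tOm}{\widetilde\Omega}
\newcommand{\I}{\mathcal I}
\newcommand{\F}{\mathcal F}
\newcommand{\li}{\mathfrak l}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}

\begin{document}

\begin{titlepage}
\vspace*{2.5cm}
\begin{center}
{\LARGE\bf On the Lie-formality of Poisson algebras\\[2mm] in arbitrary characteristic}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 2cm
\centerline{\large\bf Abstract}
\medskip
\noindent
We prove that the de Rham complex of any Poisson algebra over any commutative ring,
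equipped with Koszul's Batalin--Vilkovisky operator, is joined by three strict
quasi-isomorphisms to the same algebra with the zero operator. In particular its Lie
algebra is formal over every field. Neither smoothness nor flatness is assumed, and
the result extends to Poisson schemes.
\end{titlepage}

\section{Introduction}

Two DG algebras of the same kind are called homotopy equivalent if a finite chain of
quasi-isomorphisms, pointing in either direction, leads from one to the other. An
algebra is formal if it is equivalent to its cohomology, and a DG Lie algebra is
homotopy abelian if it is equivalent to one with zero bracket. Over a field of
characteristic zero one seldom writes such a chain down. It is enough to find an
$L_\infty$ quasi-isomorphism, or its analogue for the given kind of algebras, and the
bar and cobar constructions then supply the chain.

In this way Sharygin and Talalaev \cite{ST} proved that the differential forms on a
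Poisson manifold, with the Koszul bracket, make a formal, and in fact homotopy abelian,
DG Lie algebra. Their theorem was extended to an algebraic class of second order
operators by Fiorenza and Manetti \cite{FM}, to higher Poisson structures by Braun and
Lazarev \cite{BL}, and related to Dirac geometry by Gualtieri, Matviichuk and Scott
\cite{GMS}. The strongest result known to us is due to Guan and Muro \cite{GM}. They
showed that the operad of exact Batalin--Vilkovisky (BV) algebras is quasi-isomorphic to
the commutative operad. Hence the Gerstenhaber and BV structures on forms are
homotopically trivial, as is the hypercommutative structure of \cite{DSV}. They also
treated Jacobi and generalized Poisson manifolds.

All these works assume characteristic zero, for two reasons. First, the trivializing
maps are built with denominators. Second, the passage from homotopy morphisms to chains
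of quasi-isomorphisms breaks down modulo a prime $p$, because a free algebra on an
acyclic complex need not be acyclic: $u^p$ is a cocycle for every even $u$. Such classes
do produce obstructions. Flynn-Connolly \cite{FC} found commutative DG algebras in
characteristic $2$ which are equivalent as associative algebras but not as commutative
ones. Over a ring, moreover, being homotopy abelian is a restrictive condition, see
Carocci and Manetti \cite{CM}. So one might expect the de Rham complex to remember a
Poisson structure modulo $p$.

We show that it does not. Let $A$ be any Poisson algebra over any commutative ring $k$.
Write $\Om_\pi$ for its de Rham algebra with Koszul's operator, and $\Om_0$ for the same
algebra with the zero operator. Our main result (Theorem \ref{main}) is a chain
\begin{equation}\label{chain}
\begin{array}{ccccccc}
 & & Y & & & & \Om_0\\
 & \swarrow & & \searrow & & \swarrow & \\
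\Om_\pi & & & & Z & &
\end{array}
\end{equation}
of quasi-isomorphisms of DG BV algebras over $k$. Each arrow strictly preserves the
product, the BV operator and the bracket. This removes the hypothesis on the
characteristic from the formality theorem of \cite{ST} and from the triviality of the
Gerstenhaber and BV structures in \cite{GM}, and it puts no other hypothesis in its
place. The result cannot be reached by resolving $\Om_\pi$ and mapping the resolution to
$\Om_0$, as in characteristic zero: already for the symplectic plane over $\mathbb F_p$
no algebra maps quasi-isomorphically to both (Proposition \ref{nospan}).

We construct $Z$ by attaching cells, and we control its cohomology by a formal wave
function $a\,e^{\Phi/\hbar}$ whose phase $\Phi$ and amplitude $a$ are both free of
denominators. Several ingredients come from earlier work. The conjugation of $d$ by the
exponential of the contraction with $\pi$ goes back to \cite{ST,DSV,BL}, and the use of
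$e^{S/\hbar}$ to trivialize the bracket of a BV algebra to \cite{KKP,Ter,BL}. Describing
homotopy morphisms by oscillating exponentials and the Hamilton--Jacobi equation is
Voronov's idea of quantum thick morphisms \cite{Vor}. What we add is the integrality of
the wave function and its extension across cells over an arbitrary ring.

The paper is arranged as follows. In \S2 we describe the de Rham complex of a Poisson
algebra and cover it by a torsion-free one. In \S3 we study free BV algebras over $\Z$.
In \S4 we introduce wave functions, prove the main theorem and discuss its consequences.

\section{Brylinski complex of a Poisson algebra}

Differentials have degree $1$ and signs follow the Koszul rule. Commutative algebras are
unital and graded commutative, and their odd elements have square zero. An unadorned
tensor product is taken over $\Z$.

\paragraph{\fbox{BV algebras}}
\begin{df}
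A DG BV algebra over $k$ is a commutative DG $k$-algebra with a $k$-linear operator
$\Delta$ of degree $-1$ such that $\Delta^2=0$, $d\Delta+\Delta d=0$, and
$$(x,y)=\Delta(xy)-\Delta(x)\,y-(-1)^{|x|}x\,\Delta(y)$$
is a derivation in each argument.
\end{df}
The bracket $[x,y]=(-1)^{|x|-1}(x,y)$ makes the algebra, with its degrees lowered by one,
into a DG Lie algebra. For even $x$ we write $q(x)=\frac12(x,x)$ when there is no
torsion. We shall use the following two identities for even $x$, the second one for
formal exponentials over $\Q$:
\begin{equation}\label{exp}
d\,q(x)=-(dx,x),\qquad \Delta e^{x}=\bigl(\Delta x+q(x)\bigr)e^{x}.
\end{equation}

\paragraph{\fbox{Koszul operator}}
Let $A$ be a Poisson $k$-algebra, that is, a commutative $k$-algebra with an alternating
biderivation $\{\,,\}$ satisfying the Jacobi identity. The rule $\pi(df,dg)=\{f,g\}$
defines an alternating $A$-bilinear form on the K\"ahler differentials $\Om^1_{A/k}$.

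We let $\Om^1$ be $\Om^1_{A/k}$, or any quotient module of it such that $\pi$ descends to
$\Om^1$ and $d$ descends to $\Om=\bigwedge_A\Om^1$. The quotients are allowed in order to
include smooth forms on a manifold. Define
$$i(\al_1\cdots\al_n)=\sum_{r<s}(-1)^{r+s-1}\pi(\al_r,\al_s)\,
\al_1\cdots\widehat{\al_r}\cdots\widehat{\al_s}\cdots\al_n,\qquad \Delta=di-id .$$
Up to a conventional sign, $\Delta$ is the operator of Koszul and Brylinski
\cite{Kos,Bry}, and $[\,,]$ is the Koszul bracket. For closed $1$-forms we get
\begin{equation}\label{closed}
(\al,\be)=d\,\pi(\al,\be).
\end{equation}

\paragraph{\fbox{A torsion-free cover}}
Let $\tilde k$ be the polynomial ring over $\Z$ on the set $k$. Let $P$ be the free
Poisson $\tilde k$-algebra on the set $A$. It is the symmetric algebra of a free Lie
algebra, hence a polynomial ring $\tilde k[z^j]$. Put
$$\theta^j=dz^j,\qquad \pi^{jl}=\{z^j,z^l\},\qquad
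\tOm=\Om_{P/\tilde k}=P\otimes\textstyle\bigwedge(\theta^j).$$
The ring $\tOm$ has no torsion, and the natural surjection $\tOm\to\Om$ commutes with $d$
and $i$. Denote its kernel by $\I$, and put $I=\I\cap P$.

\begin{lemma}\label{cover}
\begin{description}
\item[{\rm(i)}] $\tOm$ and $\Om$ are DG BV algebras, and
$d\,e^{\hbar i}=e^{\hbar i}(d+\hbar\Delta)$ on $\tOm\otimes\Q[\hbar]$.
\item[{\rm(ii)}] $q(u)\in\tOm$ for every $u\in\tOm$ of even degree.
\item[{\rm(iii)}] The ideal $\I$ is generated by $I$ and by $1$-forms $\nu$ such that
$\pi(\nu,\theta^j)\in I$ for all $j$.
\end{description}
\end{lemma}
\begin{proof}
(i) By \cite{Kos}, over $\Q$ the operator $\Delta$ has order at most $2$, kills $1$, and
satisfies $\Delta i=i\Delta$ and $\Delta^2=0$. The verification in coordinates uses only
the Jacobi identity and finitely many variables at a time, so it applies to
$\tOm\otimes\Q$. These identities pass to the subring $\tOm$ and to its quotient $\Om$.
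The last formula follows from $[d,i]=\Delta$ and $[\Delta,i]=0$.

(ii) In degree $0$ we have $(u,u)=0$. In positive degree $u$ is a sum of commuting
monomials of square zero. So $u^2\in2\tOm$, and $(u,u)=\Delta(u^2)-2u\Delta u$ is
divisible by $2$.

(iii) The kernel of a surjection of exterior algebras is generated in degrees $0$ and $1$.
A $1$-form $\nu\in\I$ vanishes in $\Om^1$, so $\pi(\nu,\theta^j)$ vanishes in $A$.
\end{proof}

\section{Free BV algebras and cell algebras}

\paragraph{\fbox{The free Lie ring}}
Let $W$ be a graded set. By \emph{letters} we mean the symbols $w$ and $\Delta w$, where
$w\in W$ and $|\Delta w|=|w|-1$. Let $\li_\Q$ be the free graded Lie algebra over $\Q$ on
the letters, with a bracket of degree $-1$. The map $w\mapsto\Delta w\mapsto0$ extends to a
derivation of $\li_\Q$, and the symmetric algebra of $\li_\Q$ is the free BV algebra over
$\Q$ on $W$ \cite{Get}.

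Let $T$ be the tensor ring over $\Z$ on the letters, with their degrees lowered by one.
Then $T\otimes\Q$ is the enveloping algebra of $\li_\Q$. We put $\li=\li_\Q\cap T$. This
lattice is closed under the bracket, under $\Delta$, and under $q$, since
$q(x)=-x^2$ in $T$.

The \emph{content} of a word is the multiset of elements of $W$ which occur in it, with
$\Delta w$ counted as $w$. Both $T$ and $\li$ are graded by content, and each component
has finite rank.

Given a homogeneous basis $x_\al$ of $\li$, take graded commuting variables $t_\al$ of
degree $2-|x_\al|$, with the same content as $x_\al$. Take also a variable $\hbar$ of
degree $2$. Let $\partial_\al$ be the left derivative in $t_\al$. Define polynomials
$c^\gamma\in\Z[t,\hbar]$ and a derivation $\delta$ by
$$S=\sum_\al t_\al x_\al,\qquad \hbar\Delta S+q(S)=\sum_\gamma c^\gamma x_\gamma,\qquad
\delta=\sum_\gamma c^\gamma\partial_\gamma=\delta_0+\hbar\delta_1 .$$
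Up to sign, $\delta$ is the Chevalley--Eilenberg differential of $\li[\hbar]$ with the
differential $\hbar\Delta$, and $\delta_0$ is that of $\li$. They have square zero and
preserve content. Let $C_\mu\subset\Z[t]$ be the component of content $\mu$.

The next lemma is an integral form of standard facts.

\begin{lemma}\label{lie}
\begin{description}
\item[{\rm(i)}] $\li$ has a homogeneous basis whose elements are obtained from the letters
by the bracket and $q$.
\item[{\rm(ii)}] If $\mu$ has at least two elements, counted with multiplicity, then
$(C_\mu,\delta_0)$ is contractible.
\end{description}
\end{lemma}
\begin{proof}
In this proof parity refers to the grading of $T$.

(i) Order the letters, and let $[v]$ be the standard bracketing of a Lyndon word $v$.
Every word is uniquely a product $v_1\cdots v_n$ of Lyndon words with
$v_1\ge\dots\ge v_n$. Moreover $[v_1]\cdots[v_n]$ equals this word plus an integral
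combination of lexicographically larger rearrangements of it \cite[Theorem 5.1]{Reu}. The
signs of the graded commutator do not affect the leading word. So these products form a
basis of $T$.

Let $\mathcal B$ consist of all $[v]$, together with the squares $[v]^2$ of the odd ones.
Grouping equal odd factors in pairs, we see that the ordered monomials in $\mathcal B$ with
no odd factor repeated form a basis of $T$. By the Poincar\'e--Birkhoff--Witt theorem over
$\Q$, the set $\mathcal B$ spans $\li_\Q$; otherwise we could enlarge it and obtain further
independent monomials. Being part of a basis of $T$, it is a basis of $\li$.

(ii) Let $\Gamma$ be the graded dual of $\Z[t]$. It is an exterior algebra on the
suspensions $sx$ of the even $x\in\mathcal B$, tensored with a divided power algebra on the
suspensions of the odd ones. The Chevalley--Eilenberg resolution of $\Q$ over $T\otimes\Q$
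contains $T\otimes\Gamma$ as a subcomplex. Indeed, its differential is made of the
multiplications by the $x_\al$ and of the transposes of $t_\al$ and $\delta_0$.

Filter $T\otimes\Gamma$ by the length of ordered monomials plus the polynomial degree in
$\Gamma$. By the proof of (i), the associated graded complex is the tensor product over
$x\in\mathcal B$ of the complexes
$$\Z[x]\otimes\textstyle\bigwedge(sx),\ \ sx\mapsto x,\qquad\text{or}\qquad
\textstyle\bigwedge(x)\otimes\Gamma(sx),\ \ (sx)^{(n)}\mapsto x\,(sx)^{(n-1)},$$
for even and odd $x$ respectively. Each of them is a resolution of $\Z$. Hence
$T\otimes\Gamma$ is a free resolution of $\Z$ over $T$, and $\Gamma$ computes
$\operatorname{Tor}^T(\Z,\Z)$.

Since $T$ is a tensor ring, this Tor is spanned by $1$ and the letters. So the component of
$\Gamma$ of content $\mu$ is a finite acyclic complex of free abelian groups of finite
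rank. It is therefore contractible, and so is its dual $C_\mu$.
\end{proof}

From now on $x_\al$ denotes this basis. When we enlarge $W$ we extend the order of the
letters, so that the old basis is part of the new one.

\paragraph{\fbox{Cell algebras}}
Let $\F(W)$ be the free commutative ring on the $x_\al$. It is a BV subring of the free
rational BV algebra.

Let $\widetilde R\to R$ be either $\tilde k\to k$ or $\tOm\to\Om$, with kernel $J$. We give
$\widetilde Z=\widetilde R\otimes\F(W)$ the operator $1\otimes\Delta$, so that
$\widetilde R$ has zero bracket with everything.

Choose elements $dw\in\widetilde Z$ of degree $|w|+1$. Over $\Q$ they determine a unique
derivation $d$ which extends the differential of $\widetilde R$ and anticommutes with
$\Delta$. It preserves $\widetilde Z$, by Lemma \ref{lie}(i) and \eqref{exp}.

Suppose that $d^2w\in J\otimes\F(W)$ for all $w$. The operator $d^2$ is a derivation of the
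product and of the bracket, it commutes with $\Delta$, and $d^2q(x)=(d^2x,x)$. So the whole
image of $d^2$ lies in $J\otimes\F(W)$, and $Z=R\otimes\F(W)$ is a DG BV algebra.

\begin{df}
Such an algebra $Z$, together with the chosen lifts $dw$, is a cell algebra over $R$ if
there are positive integers $\wt(w)$ such that $dw$ involves only monomials of weight less
than $\wt(w)$. Here the weight of a monomial is the sum of the weights in its content.
\end{df}

In a cell algebra $dx_\al$ involves only monomials of weight less than $\wt(x_\al)$. To
\emph{attach a cell} along a homogeneous cocycle $z\in Z$ means to adjoin a generator $w$,
to let $dw$ be a lift of $z$ to $\widetilde Z$, and to take $\wt(w)$ large enough.

\begin{lemma}\label{res}
There are a cell algebra $Y$ over $k$ and a map of graded BV algebras
$\tilde\rho:\widetilde Y\to\tOm$ which induces a quasi-isomorphism $\rho:Y\to\Om_\pi$.
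\end{lemma}
\begin{proof}
By Lemmas \ref{cover}(ii) and \ref{lie}(i), any choice of elements $\tilde\rho(w)\in\tOm$
of the right degrees extends to a map of graded BV algebras. Put
$f=d\tilde\rho-\tilde\rho d$. The elements $y$ with $f(y)\in\I$ are closed under sums,
products, $\Delta$ and the bracket. Also $f(q(x))=-(f(x),\tilde\rho x)$. Hence $\rho$ is a
chain map as soon as $f(w)\in\I$ for all $w$.

Start with one closed generator for each homogeneous cocycle of $\Om$, and send it to a
lift of that cocycle. Then, for each homogeneous cocycle $y$ of the algebra built so far
with $\rho(y)=du$, attach a cell $w$ along $y$, and let $\tilde\rho(w)$ be a lift of $u$.
Repeat this step countably many times and take the union.
\end{proof}

\section{Main theorem}

We shall enlarge the cell algebra $\Om\otimes_kY$ until it is quasi-isomorphic to $\Om$. To
do so we need a chain retraction onto $\Om$ which survives the attachment of cells. A
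retraction alone carries too little information for this, so we obtain it as the linear
term of a richer object.

\subsection{Wave functions on cell algebras}

Let $Z=\Om\otimes\F(W)$ be a cell algebra over $\Om$. We write $\Om[\hbar][[t]]$ for the
graded ring whose homogeneous elements are arbitrary formal sums of monomials in the
$t_\al$ with coefficients in $\Om[\hbar]$, of a fixed total degree. All infinite sums below
are finite in the coefficient of each monomial. The weight of $t_\al$ is that of $x_\al$,
while $\Om[\hbar]$ has weight zero.

\paragraph{\fbox{The wave equation}}
Let $\Phi\in\Om[[t]]$ have degree $2$ and no constant term. The operators
$\hbar\partial_\al+\partial_\al\Phi$ commute in the graded sense, and the odd ones have
square zero. Substituting them for the $x_\al$, we associate an operator $y^\Phi$ to every
$y\in Z$. We extend this notation linearly over $t$ and $\hbar$, always writing the $t$'s
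on the left. Put
$$\nabla=d-\delta,\qquad H=dS+\hbar\Delta S+q(S),$$
and define an operator on $\Om[\hbar][[t]]$ by
\begin{equation}\label{D}
D_\Phi=\hbar d+(d\Phi)-H^\Phi=\hbar\nabla+(\nabla\Phi)-(dS)^\Phi .
\end{equation}
Here $(d\Phi)$ and $(\nabla\Phi)$ act by multiplication, and
$dS=\sum\pm t_\al\,dx_\al$.

The same formulas make sense for $\widetilde Z$ and $\tOm$. There we may invert $\hbar$ and
the integers, and we then have
\begin{equation}\label{conj}
D_\Phi=e^{-\Phi/\hbar}\,(\hbar d-\widehat H)\,e^{\Phi/\hbar},
\end{equation}
where the hat denotes the substitution $x_\al\mapsto\hbar\partial_\al$.

\begin{lemma}\label{square}
$D_\Phi^2=0$ on $\Om[\hbar][[t]]$.
\end{lemma}
\begin{proof}
Lift $\Phi$ to $\tOm[[t]]$, and put $K=\tOm\otimes\Q[\hbar,\hbar^{-1}]$. The coefficients of
$e^{S/\hbar}$ are the monomials in the $x_\al$, multiplied by units. So
$\varepsilon\mapsto\Psi_\varepsilon=\varepsilon(e^{S/\hbar})$ identifies the $K$-linear maps
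$K\otimes\F(W)\to K$ with the elements of $K[[t]]$. We have
$\widehat y\,\Psi_\varepsilon=(-1)^{|y||\varepsilon|}\varepsilon(y\,e^{S/\hbar})$.

By \eqref{exp}, $\hbar(d+\hbar\Delta)e^{S/\hbar}=He^{S/\hbar}$. Therefore
$$(\hbar d-\widehat H)\Psi_\varepsilon=\hbar\,\Psi_{\varepsilon'},\qquad
\varepsilon'=d\,\varepsilon-(-1)^{|\varepsilon|}\varepsilon\,(d+\hbar\Delta).$$
Since $\varepsilon''=-\varepsilon\,d^2$, we get
$(\hbar d-\widehat H)^2=-\hbar\,\widehat{d^2S}$. By \eqref{conj},
$D_\Phi^2=-\hbar\,(d^2S)^\Phi$. This identity holds on the torsion-free ring
$\tOm[\hbar][[t]]$, and its right-hand side vanishes modulo $\I$.
\end{proof}

\begin{df}
A wave function on $Z$ is a pair $(\Phi,a)$, where $\Phi$ is as above,
$a\in\Om[\hbar][[t]]$ has degree $0$, $a|_{t=0}=1$, and $D_\Phi a=0$.
\end{df}

For any $\Phi$, let $r:Z\to\Om$ be the map of graded $\Om$-algebras given by
$r(x_\al)=\partial_\al\Phi|_{t=0}$. Suppose that $a|_{t=0}=1$. Modulo $\hbar$ and the terms
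of degree at least two in $t$, formula \eqref{D} gives
\begin{equation}\label{lin}
D_\Phi a\equiv\sum_\al\pm\,t_\al\bigl(d\,r(x_\al)-r(dx_\al)\bigr).
\end{equation}
Thus for a wave function, $r$ is a map of commutative DG algebras which is the identity on
$\Om$. We call it the \emph{retraction} of the wave function. It need not respect $\Delta$
or the bracket.

\paragraph{\fbox{Extension across cells}}
\begin{prop}\label{ext}
Let $(\Phi,a)$ be a wave function on $Z$ with retraction $r$. Let $Z'$ be obtained by
attaching cells along any family of cocycles $z\in Z$ such that each $r(z)$ is exact. Then
$Z'$ has a wave function which becomes $(\Phi,a)$ when the new variables are set to zero.
\end{prop}
\begin{proof}
We regard $\Phi$ and $a$ as series in all the variables of $Z'$. We shall correct them
weight by weight, changing only the coefficients of monomials which contain a new variable.
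Write $\equiv_n$ for equality modulo terms of weight greater than $n$.

We need two estimates. Each operator $\hbar\partial_\be+\partial_\be\Phi$ lowers the weight
by at most $\wt(x_\be)$, and $dx_\al$ has weight less than $\wt(t_\al)$. So $(dS)^\Phi$
strictly raises the weight. So does multiplication by $\nabla\Phi$, while $\nabla$ preserves
the weight. Hence
\begin{equation}\label{est1}
D_\Phi b\equiv_n\hbar\nabla b\qquad\text{if all terms of $b$ have weight at least $n$.}
\end{equation}
Now let $\varphi$ and $b$ have weight $n\ge1$. Every term of
$(dS)^{\Phi+\varphi}-(dS)^\Phi$ contains a factor $\partial_\be\varphi$, of weight
$n-\wt(x_\be)$, in place of some $x_\be$. So it raises the weight by more than $n$. Since
$a|_{t=0}=1$, we obtain
\begin{equation}\label{est2}
D_{\Phi+\varphi}(a+b)\equiv_n D_\Phi a+\nabla(\varphi+\hbar b).
\end{equation}

Suppose that all terms of $E=D_\Phi a$ have weight at least $n$. This is true for $n=1$.
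Let $E_n$ be the part of weight $n$. By Lemma \ref{square} we have $D_\Phi E=0$, so
$\nabla E_n=0$ by \eqref{est1}. As $\nabla$ preserves content, each component $E_\mu$ of
$E_n$ is a cocycle of the complex $(\Om[\hbar]\otimes C_\mu,\nabla)$. We claim that it is
exact. There are three cases.

\emph{The content $\mu$ contains no new generator.} Setting the new variables to zero
commutes with $D_\Phi$, because the differential of an old element involves only old
elements. So $E_\mu=0$.

\emph{The content $\mu$ has at least two elements.} Filter the complex by the powers of
$\hbar$. The filtration is finite in each degree, since $\Om$ is non-negatively graded and
$C_\mu$ has finite rank. Its quotients are copies of $(\Om\otimes C_\mu,d-\delta_0)$, which
is acyclic by Lemma \ref{lie}(ii). So the whole complex is acyclic.

\emph{The content $\mu$ is a single new generator $w$, attached along $z$.} Then $C_\mu$ has
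the basis $t_w,t_{\Delta w}$, with $\delta t_{\Delta w}=\pm\hbar t_w$ and $\delta t_w=0$.
The subcomplex $\Om[\hbar]\,t_{\Delta w}\oplus\hbar\,\Om[\hbar]\,t_w$ is the cone of an
isomorphism, so the projection onto the quotient $\Om\,t_w$ is a quasi-isomorphism. By
\eqref{lin}, the image of $E_\mu$ there is $\pm t_w\,r(z)$ plus an exact term. It is exact
by hypothesis, and the claim is proved.

Choose primitives of the $-E_\mu$, taking zero in the first case, and add them up. We get a
series $\psi$ of degree $2$ and weight $n$ with $\nabla\psi=-E_n$. Write
$\psi=\varphi+\hbar b$, where $\varphi$ does not involve $\hbar$, and replace $(\Phi,a)$ by
$(\Phi+\varphi,a+b)$. By \eqref{est2}, all terms of the new $E$ have weight greater than
$n$.

The $n$-th step changes only terms of weight $n$, so the process converges. By the same
estimates, the part of $D_\Phi a$ of weight at most $n$ depends only on the parts of $\Phi$
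and $a$ of weight at most $n$. Hence the limit is a wave function.
\end{proof}

\paragraph{\fbox{The Gaussian wave function}}
It remains to find a wave function to start from. It comes from the following integral
version of the stationary phase formula.

\begin{lemma}\label{gauss}
Let $\sigma\in\tOm[[t]]$ have degree $2$ and no constant term. There is a series
$\Phi\in\tOm[[t]]$ of degree $2$, equal to $\sigma$ modulo terms of degree at least two in
$t$, such that
$$G(u)=e^{-\Phi/\hbar}\,e^{\hbar i}\bigl(u\,e^{\sigma/\hbar}\bigr)$$
belongs to $\tOm[\hbar][[t]]$ for all $u\in\tOm$, and to $\I[\hbar][[t]]$ for all $u\in\I$.
\end{lemma}
\begin{proof}
Take a second copy $\eta^j$ of the odd variables $\theta^j$. Let $i_\eta$ be the contraction
with $\pi^{jl}$ in the variables $\eta$; it treats $P$, $\theta$, $t$ and $\hbar$ as
scalars. Put $\langle f\rangle=(e^{\hbar i_\eta}f)|_{\eta=0}$. Since the coefficients of $i$
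do not depend on $\theta$, we have $e^{\hbar i}f=\langle f(\theta+\eta)\rangle$.

The commutator $[i_\eta,\eta^j]$ is the derivation $\eta^l\mapsto\pi^{jl}$. It commutes with
$i_\eta$, and so for a monomial $\eta^L$ we get Wick's rule
\begin{equation}\label{wick}
\langle\eta^j\eta^L\rangle=\hbar\sum_{l\in L}\pm\,\pi^{jl}\langle\eta^{L\setminus l}\rangle .
\end{equation}
By induction, $\langle\eta^L\rangle$ is zero for odd $|L|$, and lies in $\hbar^{|L|/2}P$ for
even $|L|$.

For series $p_j\in\tOm[[t]]$ of degree $1$ without constant term, put
$$\lambda(\eta)=\sum_jp_j\eta^j,\qquad v^l=\sum_jp_j\pi^{jl},\qquad
\kappa=-\sum_{j<l}\pi^{jl}p_jp_l ,$$
so that $\lambda(v)=2\kappa$. The commutator $\xi=[i_\eta,\lambda]$ is the derivation
$\eta^l\mapsto v^l$. Therefore
$e^{-\lambda/\hbar}(\hbar i_\eta)e^{\lambda/\hbar}=\hbar i_\eta+\xi+\kappa/\hbar$. The three
summands commute, and exponentiating gives
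\begin{equation}\label{shift}
\langle e^{\lambda/\hbar}f(\eta)\rangle=e^{\kappa/\hbar}\langle f(\eta+v)\rangle .
\end{equation}

We choose the $p_j$ so that $\lambda(\eta)$ is the part of $\sigma(\theta+v+\eta)$ which is
linear in $\eta$. As $\sigma$ has no constant term, this condition expresses the terms of
$p_j$ of degree $n$ in $t$ through the terms of lower degree, with no division. So it has a
unique solution in $\tOm[[t]]$. For each monomial in $t$ only finitely many $p_j$ have a
nonzero coefficient. We now have
$$\sigma(\theta+v+\eta)=\sigma(\theta+v)+\lambda(\eta)+\tau(\eta),\qquad
\tau=\sum_{|L|\ge2}\tau_L\,\eta^L,\quad \tau_L\in\tOm[[t]].$$
Replacing $\eta$ by $\eta-v$ gives
$\sigma(\theta+\eta)=\sigma(\theta+v)-2\kappa+\lambda(\eta)+\tau(\eta-v)$. Put
$\Phi=\sigma(\theta+v)-\kappa$. This series agrees with $\sigma$ to first order in $t$, and
\eqref{shift} yields
$$G(u)=\bigl\langle u(\theta+v+\eta)\,e^{\tau(\eta)/\hbar}\bigr\rangle .$$

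Each term $\tau_L\eta^L$ is even and has square zero. Hence
$e^{\tau/\hbar}=\prod_L(1+\tau_L\eta^L/\hbar)$ has no numerical denominators, and
$\hbar^{-n}$ occurs in it only together with at least $2n$ of the variables $\eta$. By
\eqref{wick}, $G(u)\in\tOm[\hbar][[t]]$.

The map $G$ is $P$-linear. By Lemma \ref{cover}(iii) it remains to consider $u=\nu u'$, where
$\nu\in\I$ is a $1$-form. Write $\nu(\theta+v+\eta)=\nu+\nu(v)+\nu(\eta)$. The first summand
lies in $\I$. The second is $\sum_jp_j\pi(\theta^j,\nu)$, and its coefficients lie in $\I$.
For the third, \eqref{wick} gives
$$\langle\nu(\eta)\eta^L\rangle=\hbar\sum_{l\in L}\pm\,\pi(\nu,\theta^l)
\langle\eta^{L\setminus l}\rangle ,$$
which is zero or lies in $\hbar^{(|L|+1)/2}I$. Thus $G(u)\in\I[\hbar][[t]]$.
\end{proof}

\begin{rem}\rm
The amplitude $G(1)$ cannot be absorbed into the phase. For $\sigma=t\,\theta^1\theta^2$ and
$\pi^{12}=1$ we find $\Phi=t\,\theta^1\theta^2/(1+t)$ and $G(1)=1+t$. The logarithm of $G(1)$
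has every prime in its denominators.
\end{rem}

\begin{prop}\label{start}
Let $Y$ and $\rho$ be as in Lemma \ref{res}. The cell algebra $Z_0=\Om\otimes_kY$ over $\Om$
has a wave function whose retraction is $\omega\otimes y\mapsto\omega\,\rho(y)$.
\end{prop}
\begin{proof}
Apply Lemma \ref{gauss} to $\sigma=\tilde\rho(S)$, and put $a=G(1)$. Then
$$\Psi=a\,e^{\Phi/\hbar}=e^{\hbar i}e^{\sigma/\hbar}.$$
The operators $\partial_\al$ commute with $e^{\hbar i}$, so
$\widehat y\,\Psi=e^{\hbar i}(\tilde\rho(y)e^{\sigma/\hbar})$ for $y\in\widetilde Y$. Since
$\tilde\rho$ is a map of graded BV algebras,
$$\widehat H\Psi=e^{\hbar i}\Bigl(\bigl(\tilde\rho(dS)+\hbar\Delta\sigma+q(\sigma)\bigr)
e^{\sigma/\hbar}\Bigr).$$
On the other hand, Lemma \ref{cover}(i) and \eqref{exp} give
$$\hbar\,d\Psi=e^{\hbar i}\Bigl(\bigl(d\sigma+\hbar\Delta\sigma+q(\sigma)\bigr)
e^{\sigma/\hbar}\Bigr).$$
Subtracting and using \eqref{conj}, we get $D_\Phi a=G\bigl(d\sigma-\tilde\rho(dS)\bigr)$,
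where $G$ is extended linearly over $t$.

The coefficients of $d\sigma-\tilde\rho(dS)$ lie in $\I$, because $\rho$ is a chain map. By
Lemma \ref{gauss}, the reduction of $(\Phi,a)$ modulo $\I$ is therefore a wave function. The
linear term of $\Phi$ is that of $\sigma$, so $r(x_\al)=\rho(x_\al)$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{Th}\label{main}
Let $A$ be a Poisson algebra over a commutative ring $k$, and let $\Om$ be its de Rham
algebra as in \S2. There are quasi-isomorphisms of DG BV algebras over $k$
$$\Om_\pi\ \longleftarrow\ Y\ \longrightarrow\ Z\ \longleftarrow\ \Om_0$$
which together induce the identity map of $H(\Om)$.
\end{Th}
\begin{proof}
Take $\rho:Y\to\Om_\pi$ from Lemma \ref{res}, and give $Z_0=\Om\otimes_kY$ the wave function
of Proposition \ref{start}. Suppose that we have built $Z_j$, with a wave function whose
retraction is $r_j$. Form $Z_{j+1}$ by attaching a cell along every homogeneous cocycle
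$z\in Z_j$ such that $r_j(z)$ is exact. By Proposition \ref{ext} the wave function extends to
$Z_{j+1}$, and then $r_{j+1}$ extends $r_j$.

Let $Z$ be the union of the $Z_j$, and let $r:Z\to\Om$ be the resulting chain map. It is
injective on cohomology: a cocycle with exact image lies in some $Z_j$, and so becomes exact
in $Z_{j+1}$. It is surjective on cohomology, since it is the identity on $\Om$. So $r$ is a
quasi-isomorphism.

The operator of $Z$ is $1\otimes\Delta$. Hence $y\mapsto1\otimes y$ and
$\omega\mapsto\omega\otimes1$ are maps of DG BV algebras $Y\to Z$ and $\Om_0\to Z$. Their
composites with $r$ are $\rho$ and the identity. So both maps are quasi-isomorphisms, and the
chain induces the identity on cohomology.
\end{proof}

\paragraph{\fbox{Corollaries and discussions}}
\begin{cor}
The Koszul DG Lie algebra of any Poisson $k$-algebra is homotopy abelian. It is formal if and
only if $\Om$ is formal as a complex of $k$-modules, which is always so when $k$ is a field
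or a principal ideal domain. The algebra $\Om_\pi$ is formal as a BV algebra if and only if
$\Om$ is formal as a commutative algebra.
\end{cor}
\begin{proof}
The arrows in \eqref{chain} preserve the bracket, and $\Om_0$ has zero bracket and zero
$\Delta$. A chain of complexes is a chain of abelian DG Lie algebras, and a chain of
commutative DG algebras is a chain of BV algebras with $\Delta=0$. This gives the two ``if''
statements, and the converses follow by forgetting structure. Over a principal ideal domain
every complex is formal.
\end{proof}

The chain depends on choices, but they can be made compatibly over the open sets of a space.

\begin{cor}
Let $X$ be a topological space with a sheaf $\mathcal O$ of Poisson $k$-algebras, for
instance a Poisson scheme over $k$. Then Theorem \ref{main} holds for the de Rham complex of
$X$, with $Y$ and $Z$ sheaves of DG BV algebras.
\end{cor}
\begin{proof}
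Sheafification is exact, so we may work with the presheaves $\Om(U)$ and $\tOm(U)$ associated
with the algebras $\mathcal O(U)$. Carry out each step of the construction over all open sets
at once. A generator $w$ created over an open set $U_w$ is also adjoined over every
$U\subset U_w$, with $dw$ and $\tilde\rho(w)$ restricted to $U$. We use one order on all the
letters.

For a content $\mu$, let $U_\mu$ be the intersection of the $U_w$ with $w\in\mu$. Call a
family of series, one over each $U$, compatible if its component of content $\mu$ is always
restricted from $U_\mu$. The wave functions of Proposition \ref{start} are compatible,
because $\Phi$ and $a$ are uniquely determined by the functorial expression
$e^{\hbar i}e^{\sigma/\hbar}$.

If $\Phi$ and $a$ are compatible, then so is $D_\Phi a$. Indeed, $D_\Phi$ commutes with
restriction, and with setting to zero the variables not defined over a given open set. So in
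Proposition \ref{ext} we may choose the primitive of $E_\mu$ over $U_\mu$ and restrict it.
The retractions then form a map of presheaves, and the proof of Theorem \ref{main} applies
over every $U$.
\end{proof}

When $\Q\subset k$ a shorter chain is available. Give $A[s]$ the bracket $s\{\,,\}$, with $s$
central. Evaluation at $s=1$ and at $s=0$ maps $\Om[s,ds]$ quasi-isomorphically to $\Om_\pi$
and to $\Om_0$. In characteristic $p$ no chain of this shape need exist, so the middle term
$Z$ in \eqref{chain} cannot be replaced by $\Om_0$.

\begin{prop}\label{nospan}
Let $A=\mathbb F_p[x,y]$ with $\{x,y\}=1$. There is no commutative DG algebra $B$ with a
bracket differentiated by $d$ which admits quasi-isomorphisms $f:B\to\Om_\pi$ and
$g:B\to\Om_0$ preserving the product and the bracket.
\end{prop}
\begin{proof}
Choose cocycles $\al,\be\in B^1$ such that $f\al$ and $f\be$ are cohomologous to $x^{p-1}dx$
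and $y^{p-1}dy$. The cocycle $(\al,\be)$ is killed by $g$, so $(\al,\be)=du$ for some
$u\in B^0$. Then $g(u)$ is closed, and after subtracting a cocycle from $u$ we may assume that
$g(u)=0$.

Now $u^p$ is a cocycle killed by $g$, so it is exact. Hence $f(u)^p=0$, and $f(u)=0$. By
\eqref{closed}, the polynomial $h=\pi(f\al,f\be)$ satisfies $dh=0$.

On the other hand, $h\,dx\,dy=f\al\cdot f\be$ is cohomologous to $x^{p-1}y^{p-1}dx\,dy$, and
this monomial occurs in no exact form. So $x^{p-1}y^{p-1}$ occurs in $h$, and $dh\ne0$. This
is a contradiction.
\end{proof}

For smooth manifolds one can go further in another direction. There the Poincar\'e lemma
makes the Poisson structure irrelevant, and the restriction in \cite{GM} to operations built
from contractions can be dropped. The argument is elementary and may well be known, although
we have no reference for it.

\begin{prop}
Let $M$ be a connected smooth manifold, and let $\mathcal P$ be a real DG operad concentrated
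in degrees $\le0$. Suppose that the sheaf of complexes $(\Om_M,d)$ is a sheaf of
$\mathcal P$-algebras. Then $\Om(M)$ is homotopy equivalent to the $\mathcal P$-algebra
$\Om^\chi(M)$ with operations
$$o(\omega_1,\dots,\omega_n)=\chi(o)\,\omega_1\cdots\omega_n,\qquad
\chi(o)=o(1,\dots,1)\in\R .$$
In particular, every $L_\infty$ structure on the suspension of $\Om(M)$ with $l_1=d$ and with
local brackets is homotopy abelian.
\end{prop}
\begin{proof}
The form $o(1,\dots,1)$ vanishes if $|o|<0$, and it is a closed function if $|o|=0$. So
$\chi$ is a morphism from $\mathcal P$ to the commutative operad.

Let $\mathcal P$ act on the sheaf $\Om_M\otimes_\R\Om_M$ through the first factor, the second
factors being multiplied. The maps $\omega\mapsto\omega\otimes1$ and
$\omega\mapsto1\otimes\omega$ are morphisms of $\mathcal P$-algebras from $\Om_M$ and
$\Om_M^\chi$ respectively. By the Poincar\'e lemma and the K\"unneth formula they are
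quasi-isomorphisms on stalks. All three complexes are bounded and consist of fine sheaves, so
the maps remain quasi-isomorphisms on global sections.

For the last assertion, the bracket $l_n$ has degree $3-2n$ on $\Om_M$. This is negative for
$n\ge2$, so $\chi(l_n)=0$.
\end{proof}

This argument does not give Theorem \ref{main}, since the Poincar\'e lemma fails for algebraic
forms. We do not know whether the chain \eqref{chain} can be made functorial in $A$, or
shortened to a pair of arrows $\Om_\pi\to Z\leftarrow\Om_0$. We have not considered Jacobi or
higher Poisson structures in positive characteristic.

\end{document}
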